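\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\Up}{\Upsilon}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\I}{\operatorname{Im}}
\newcommand{\R}{\operatorname{Re}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}
\title{The sharp rate of convergence of an algorithm simulating Loewner curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
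\maketitle

\begin{abstract}
The standard way to draw a Schramm--Loewner evolution is to sample the driving Brownian motion at $n$ equally spaced times, interpolate by square roots and compose explicit slit maps. Tran proved that the resulting curves converge uniformly to SLE$_\ka$ when $\ka\neq8$. We prove convergence for every $\ka>0$ and find its rate. Almost surely the error is $n^{-\alpha+o(1)}$ for $\ka\ne8$, where $\alpha$ is the optimal H\"older exponent of SLE$_\ka$ on $[0,1]$, and $(\log n)^{-1/4+o(1)}$ for $\ka=8$. No method using the same samples achieves a better exponent. The upper bounds come from a deterministic estimate, valid for every driving function that generates a curve. We also show that generating a curve is not by itself enough for the algorithm to converge.
\end{abstract}

\section{Introduction}
The Loewner equation encodes a growing curve in the upper half plane by a real driving function $\la$. The choice $\la=\sqrt\ka B$, with $B$ a Brownian motion, gives Schramm's process SLE$_\ka$ \cite{Sch}, which describes the scaling limits of many planar lattice models. That SLE$_\ka$ is a continuous curve $\g$ was proved in \cite{RS} for $\ka\neq8$ and in \cite{LSW} for $\ka=8$.

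Most pictures of SLE are made with an algorithm suggested by Marshall and Rohde \cite{MR}; see the survey \cite{K}. It replaces $\la$ by a function $\la^n$ that agrees with $\la$ at the times $k/n$ and is a square root in between. The curve $\g^n$ driven by $\la^n$ can be computed explicitly. Write $\|\cdot\|$ for the sup-norm on $[0,1]$, and let
\[
\alpha=\min\Big\{\frac12,\ 1-\frac{\ka}{24+2\ka-8\sqrt{8+\ka}}\Big\}
\]
be the optimal H\"older exponent of SLE$_\ka$ on $[0,1]$, found in \cite{JL11}. It vanishes exactly at $\ka=8$. Tran \cite{T} proved that $\|\g^n-\g\|\to0$ almost surely when $\ka\ne8$. Combined with the derivative estimates of \cite{JL11}, his bound on the error is $n^{-(1-\sqrt{1-\alpha})/2+o(1)}$. In this paper we determine the true order of the error for all $\ka$. Put
\[
r_n=n^{-\alpha}\quad\text{if }\ka\neq8,\qquad\qquad r_n=(\log n)^{-1/4}\quad\text{if }\ka=8 .
\]

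\begin{theorem}\label{t:sle}
For every $\ka>0$, almost surely $\|\g^n-\g\|=r_n^{\,1+o(1)}$ as $n\to\infty$. In particular, the algorithm converges to SLE$_8$.
\end{theorem}

The exponent $\alpha$ is more than three times the earlier one. For instance, at $\ka=8/3$ it is about $0.168$ instead of $0.044$. A different use of the samples cannot improve it.

\begin{theorem}\label{t:opt}
Let $\ka>0$ and $\delta>0$. For each $n$ let $\Gamma_n\in C([0,1],\mathbb C)$ be a measurable function of the samples $\la(k/n)$, $0\le k\le n$. Then $\pr(\|\Gamma_n-\g\|\ge r_n^{1+\delta})\to1$. If $\ka\ne8$, then almost surely $\|\Gamma_n-\g\|\ge r_n^{1+\delta}$ for all large $n$.
\end{theorem}

Tran's estimate has been applied to continuity in $\ka$ \cite{BLM}, to large deviations \cite{G}, and to the support theorem \cite{TY}, where $\ka=8$ had to be treated separately through the uniform spanning tree. Splitting schemes are studied in \cite{FLM,CM}; the sup-norm convergence theorem of \cite{CM} also excludes $\ka=8$. We are not aware of an earlier improvement of Tran's exponent, of a convergence result at $\ka=8$, or of matching lower bounds. We rely on the regularity theory of SLE developed by Johansson Viklund and Lawler \cite{JL11,JL12}, Kavvadias, Miller and Schoug \cite{KMS}, and Yuan \cite{Y}. We do not identify the $o(1)$ terms, and Theorem \ref{t:opt} does not concern adaptive sampling.

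As in \cite{T}, the upper bound follows from a deterministic statement, Theorem \ref{t:det}. It bounds the error in terms of the modulus of continuity of the curve and has the following consequence.

\begin{corollary}\label{c:det}
Suppose that $\la$ generates a curve $\g$.
\begin{itemize}
\item[(i)] If $\la$ is H\"older-$1/2$, with any norm, then $\|\g^n-\g\|\to0$.
\item[(ii)] If $\la$ is H\"older of every order less than $1/2$ and $\g$ is H\"older of order $a\le1/2$, then $\|\g^n-\g\|\le n^{-a+o(1)}$.
\end{itemize}
\end{corollary}

Some assumption is needed here: Proposition \ref{p:fail} gives a driving function that generates a curve and for which the algorithm does not converge. We also prove that the random walk version of the algorithm converges in law to SLE$_8$. This settles the remaining case of a question of Kennedy \cite{K}, answered in \cite{T} for $\ka\neq8$.

The loss in Tran's exponent comes from the perturbation estimate of \cite[Lemma 2.3]{JRW}. We replace it by an estimate in the hyperbolic metric which involves the derivatives of only one of the two Loewner chains. At $\ka=8$ even powers of $\log n$ cannot be wasted, and we avoid them by using the monotonicity of the conformal radius.

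Section \ref{s:back} sets up the notation and states the deterministic theorem, which is proved in Section \ref{s:proof}. Section \ref{s:app} applies it to SLE and to variants of the algorithm. The lower bounds and the counterexample are in Section \ref{s:sharp}.

\section{Loewner equation, algorithm, main result}\label{s:back}
\subsection{Loewner equation}
For a continuous function $\la(t)=\la_t$, the chordal Loewner equation in the upper half plane $\HH$ is
\[
\partial_tg_t(z)=\frac{2}{g_t(z)-\la_t},\qquad g_0(z)=z .
\]
The map $g_t$ is conformal from $H_t=\HH\setminus K_t$ onto $\HH$, where the hull $K_t$ has half plane capacity $2t$. Put $f_t=g_t^{-1}$ and $\hat f_t=f_t(\cdot+\la_t)$. We say that $\la$ \emph{generates the curve} $\g$ if $\g(t)=\lim_{y\downarrow0}\hat f_t(iy)$ exists and is continuous in $t$. Then $H_t$ is the unbounded component of $\HH\setminus\g[0,t]$ and each $f_t$ extends continuously to $\overline\HH$; see \cite[Theorem 4.1]{RS} and \cite[Theorem 2.1]{P}. Objects belonging to another driving function $\mu$ carry a superscript $\mu$. We allow $\mu$ to have finitely many jumps.

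For $s\le t$ let $F_{s,t}=g_s\circ f_t:\HH\to\HH$. The path $s\mapsto F_{s,t}(w)$ solves the Loewner equation and ends at $w$. When it is run backward, its real part moves toward the driving function and its imaginary part increases. More precisely,
\begin{equation}\label{e:box}
\begin{gathered}
\R F_{s,t}(w)\ \text{ lies in the convex hull of }\{\R w\}\cup\la([s,t]),\\
\I w\le\I F_{s,t}(w)\le\sqrt{(\I w)^2+4(t-s)} .
\end{gathered}
\end{equation}
We also have $\partial_tF_{s,t}(w)=-2F_{s,t}'(w)/(w-\la_t)$.

Let $d_\HH$ be the distance in the hyperbolic metric $|dw|/\I w$. For a conformal map $f$ on $\HH$ put $\Up_f(w)=\I w\,|f'(w)|$, which is half of the conformal radius of $f(\HH)$ at $f(w)$. Koebe's theorems \cite[Chapter 1]{P} give
\begin{gather}
\tfrac12\Up_f(w)\le\dist(f(w),\partial f(\HH))\le2\Up_f(w),\label{e:K1}\\
\max\{\Up_f(w'),\ |f(w')-f(w)|\}\le e^{2d_\HH(w,w')}\,\Up_f(w).\label{e:K2}
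\end{gather}
We abbreviate
\[
\Up_t=\Up_{f_t},\qquad D(t,y)=\Up_t(\la_t+iy)=y|\hat f_t'(iy)| .
\]
The Schwarz lemma gives $\Up_t(w)\le\I f_t(w)$. Along a trajectory $z_s=g_s(z)$, with $z_s-\la_s=X_s+iY_s$, we have $\Up_s(z_s)=Y_s/|g_s'(z)|$ and
\begin{equation}\label{e:flow}
\partial_s\log Y_s=-\frac{2}{X_s^2+Y_s^2},\qquad
\partial_s\log\Up_s(z_s)=\frac{2Y_s^2}{X_s^2+Y_s^2}\,\partial_s\log Y_s\le0 .
\end{equation}

\subsection{The algorithm}
Fix $n$, and let $h=1/n$ and $t_k=kh$. A \emph{square-root interpolation} is a function of the form
\[
\mu(t)=\mu(t_k)+\chi_k\sqrt{t-t_k}\quad\text{on }[t_k,t_{k+1}],\qquad \chi_k=\sqrt n\,\big(\mu(t_{k+1})-\mu(t_k)\big).
\]
The algorithm uses the interpolation $\mu=\la^n$ with $\la^n(t_k)=\la(t_k)$ and returns its curve $\g^n$. Let $\osc(\la;h)=\sup_{|t-s|\le h}|\la_t-\la_s|$. Since $\la^n$ is monotone between grid points, $\|\la^n-\la\|\le\osc(\la;h)$.

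The driving function $\chi\sqrt s$ generates a straight slit with argument $\pi\theta$, where $\theta=\frac12-\frac{\chi}{2\sqrt{16+\chi^2}}$. Its map $\hat f_s$ is
\begin{equation}\label{e:G}
G(z)=(z+a)^{1-\theta}(z-b)^\theta,\qquad a=2\sqrt{s\,\frac{1-\theta}{\theta}},\quad b=2\sqrt{s\,\frac{\theta}{1-\theta}},
\end{equation}
and its tip is $G(0)$; see \cite[Example 4.12]{L}. If $G_k$ denotes this map for $\chi=\chi_k$ and $s=h$, then $\hat f^\mu_{t_{k+1}}=\hat f^\mu_{t_k}\circ G_k$. So $\g^\mu$ is computed by composing explicit maps.

\subsection{Main result}
Suppose that $\la$ generates a curve $\g$ on $[0,1]$. Define
\begin{align*}
\omega(\delta)&=\sup\{|\g(t)-\g(s)|:\ s,t\in[0,1],\ |t-s|\le\delta\},\\
\Omega(y)&=\sup\{\Up_t(w):\ t\in[0,1],\ 0<\I w\le\min(y,1)\},
\end{align*}
and their averages
\[
W(\e)=\int_1^\infty\omega(\e^2u^2)\,\frac{du}{u^2},\qquad V(\e)=\int_1^\infty\Omega(\e u)\,\frac{du}{u^2}.
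\]
By dominated convergence, $W(\e)\to0$ as $\e\to0$. In this section and the next, $C$ and $c$ are positive absolute constants that may change from line to line.

\begin{theorem}\label{t:det}
Suppose that $\la$ generates the curve $\g$, and let $\mu$ be a square-root interpolation with step $h=1/n$. Suppose that
\[
\max\{\sqrt h,\ \osc(\la;h),\ \|\mu-\la\|\}\le\e\le1,
\]
and put $R=\e\sqrt n$. Then
\begin{align}
\|\g^\mu-\g\|&\le C\,R^{12}\,W(\e),\label{e:a}\\
\|\g^\mu-\g\|&\le C\,W(\e)+C\log(2R)\,V(\e).\label{e:b}
\end{align}
\end{theorem}

We have not optimized the power of $R$. The second bound is meant for space-filling curves, since $V(\e)$ does not tend to $0$ when the curve swallows an open set.

Theorem 2.2 of \cite{T} assumes that $\la$ is weakly H\"older-$1/2$ and that $|\hat f_t'(iy)|\le c_0y^{-\beta}$ for all $t$ and small $y$, with $0<\beta<1$. Then $\g$ is H\"older of every order less than $(1-\beta)/2$ by \cite[Proposition 3.8]{JL11}. Under the same assumptions, Corollary \ref{c:det} therefore raises the exponent from $\frac12\big(1-\sqrt{(1+\beta)/2}\big)$ to $\frac12(1-\beta)$.

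We record some elementary bounds. For $A\ge1$, monotonicity gives $\omega(A^2\e^2)\le AW(\e)$ and $\Omega(A\e)\le AV(\e)$. The hull $K_t$ lies within distance $\omega(t)$ of $\g(0)$ and has capacity $2t$, so $\omega(y^2)\ge\min(y,1)$. Taking $t=0$ shows that $\Omega(y)\ge\min(y,1)$. Hence $W(\e),V(\e)\ge\e$ for $\e\le1$. Finally, \eqref{e:box} and the Schwarz lemma give
\begin{equation}\label{e:Om}
\Up_t(w)\le5\,\Omega(\I w)\qquad\text{for }t\le1,\ \I w\le4 .
\end{equation}
The following distortion estimate is standard; compare \cite[Section 2.2]{JL12}.

\begin{lemma}\label{l:time}
If $A\ge1$, $|t-s|\le A^2y^2$ and $|\la_t-\la_s|\le Ay$, then $D(s,y)\ge cA^{-4}D(t,y)$.
\end{lemma}
\begin{proof}
Differentiating $\partial_tf_t=-2f_t'/(w-\la_t)$ and using $|f_t''|\le4|f_t'|/\I w$, we get $|\partial_t\log f_t'(w)|\le10/(\I w)^2$. With \eqref{e:K2} this gives $D(s,Ay)\ge cD(t,Ay)$. By \eqref{e:K2}, passing between the heights $y$ and $Ay$ costs a factor of at most $A^2$ at each of the two times.
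\end{proof}

\section{Proof of Theorem \ref{t:det}}\label{s:proof}
\subsection{Outline of the argument}
We first show that the size of $f_t$ at height $y$ above $\la_t$ is at most $C\omega(y^2)$. Next we write $f^\mu_t(w)-f_t(w)$ as an integral along the trajectory ending at $w$. The integrand is the conformal radius, weighted by $\e\,dv/v^2$, where $v$ is the height. The trajectory may be far to the side of the driving point, where the first estimate says nothing. However, \eqref{e:flow} shows that the conformal radius changes slowly there, so we can wait for the trajectory to come back. This compares $f_t^\mu$ with $\g(t)$ at height $\e$.

It remains to descend to the height at which the simulated curve lives, which is at least $c\e R^{-6}$. The distortion theorem does this at the price of a power of $R$. If $\Omega$ is small, each dyadic scale costs only $CV(\e)$, and the price is $\log(2R)$.

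\subsection{Details of the proof}
\begin{lemma}\label{l:tip}
For $t\in[0,1]$ and $0<y\le4$,
\[
|\hat f_t(iy)-\g(t)|+D(t,y)\le C\omega(y^2).
\]
\end{lemma}
\begin{proof}
Since $\g(t)\in\partial H_t$, by \eqref{e:K1} it is enough to bound the first term. We have $|f_t(w)-w|\le3\omega(t)$ on $\overline\HH$ by \cite[Corollary 3.44]{L}. So if $t<y^2$, then $|\hat f_t(iy)-\g(t)|\le y+6\omega(y^2)\le C\omega(y^2)$.

Let $t\ge y^2$. For real $x\ne\la_t$, solve $\partial_sx_s=2/(x_s-\la_s)$ backward from $x_t=x$. Say that $x$ is \emph{hit at time $u$} if $x_s\to\la_u$ as $s\downarrow u$. We claim that in this case $f_t(x)=\g(u)$. Indeed, for $u<s<t$ we have $F_{s,t}(x+iv)\to x_s$ as $v\downarrow0$. Applying \eqref{e:box} to $F_{u,s}$ and letting $s\downarrow u$, we get $F_{u,t}(x+iv)\to\la_u$. The claim follows because $f_t=f_u\circ F_{u,t}$ and $f_u$ is continuous on $\overline\HH$.

Let $x^\pm_s$ be the solutions with $x^\pm_t=\la_t\pm y$. As long as both exist,
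\[
\partial_s(x_s^+-x_s^-)=\frac2{x_s^+-\la_s}+\frac2{\la_s-x_s^-}\ge\frac8{x_s^+-x_s^-}.
\]
Thus, backward in time, $(x^+_s-x^-_s)^2$ starts from $4y^2$ and decreases at rate at least $16$. So one of the two points is hit during $[t-y^2,t]$. Solutions do not cross, so the same holds for all points between it and $\la_t$. Hence $f_t$ maps one of the intervals $[\la_t-y,\la_t]$ and $[\la_t,\la_t+y]$ into $\g[t-y^2,t]$.

Both intervals have harmonic measure $1/4$ from $\la_t+iy$. Therefore a Brownian motion from $\hat f_t(iy)$ exits $H_t$ within distance $\omega(y^2)$ of $\g(t)$ with probability at least $1/4$. The boundary of $H_t$ is connected, is unbounded and contains $\g(t)$. By the Beurling estimate \cite[Section 3.8]{L}, this probability is at most $C\big(\omega(y^2)/|\hat f_t(iy)-\g(t)|\big)^{1/2}$.
\end{proof}

In the next four statements, $\mu$ is any driving function with $\|\mu-\la\|\le\e\le1$, and $t\in[0,1]$.

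\begin{lemma}\label{l:pert}
Let $\I w\ge\e$. Put $z_s=F_{s,t}(w)$, $\tilde z_s=F^\mu_{s,t}(w)$ and $v_s=\I\tilde z_s$. Then $d_\HH(z_s,\tilde z_s)\le2$ for all $s\le t$, and
\begin{equation}\label{e:pert}
|f_t^\mu(w)-f_t(w)|\le2\e\int_0^t\Up_s(\tilde z_s)\,\frac{|\dot v_s|}{v_s^2}\,ds .
\end{equation}
\end{lemma}
\begin{proof}
We use variation of constants. The path $u\mapsto F_{s,u}(\tilde z_u)$, $s\le u\le t$, joins $\tilde z_s$ to $z_s$. Its velocity is $F_{s,u}'(\tilde z_u)\,e_u$, where
\[
e_u=\frac2{\tilde z_u-\mu_u}-\frac2{\tilde z_u-\la_u}.
\]
Since $v_u\ge\e$, we have $|\tilde z_u-\mu_u|\le2|\tilde z_u-\la_u|$. Hence, by \eqref{e:flow},
\[
|e_u|\le\frac{4\e}{|\tilde z_u-\mu_u|^2}=2\e\,\frac{|\dot v_u|}{v_u}.
\]
The map $F_{s,u}$ does not increase hyperbolic lengths and $v$ is monotone. So the path has hyperbolic length at most $2\e\int_s^t|\dot v_u|v_u^{-2}du\le2\e/\I w\le2$. For $s=0$, its Euclidean length is at most the right side of \eqref{e:pert}.
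\end{proof}

\begin{lemma}\label{l:disc}
If $|w-(\la_t+2i\e)|<\e$, then $|f^\mu_t(w)-\g(t)|\le CW(\e)$.
\end{lemma}
\begin{proof}
By Lemma \ref{l:tip} and \eqref{e:K2}, $|f_t(w)-\g(t)|\le C\omega(4\e^2)\le CW(\e)$. It remains to bound the integral in \eqref{e:pert}. Write $z_s-\la_s=X_s+iY_s$, and note that $\e\le Y_s\le4$.

Given $s$, let $s'$ be the first time in $[s,t]$ at which $|X|\le2Y$. It exists because $|X_t|\le Y_t$. On $(s,s')$ we have $2Y^2/(X^2+Y^2)\le1/2$. So \eqref{e:flow}, followed by \eqref{e:K2} and Lemma \ref{l:tip}, gives
\[
\Up_s(z_s)\le\Big(\frac{Y_s}{Y_{s'}}\Big)^{1/2}\Up_{s'}(z_{s'})
\le C\Big(\frac{Y_s}{Y_{s'}}\Big)^{1/2}\omega(Y_{s'}^2)
\le CY_s^{1/2}\int_{Y_{s'}}^{2Y_{s'}}\frac{\omega(r^2)}{r^{3/2}}\,dr .
\]
Since $d_\HH(z_s,\tilde z_s)\le2$, we have $Y_{s'}\le Y_s\le e^2v_s$ and $\Up_s(\tilde z_s)\le e^4\Up_s(z_s)$. Thus
\[
\Up_s(\tilde z_s)\le Cv_s^{1/2}\int_\e^{15v_s}\frac{\omega(r^2)}{r^{3/2}}\,dr .
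\]
Insert this in \eqref{e:pert}, take $v=v_s$ as the variable, and exchange the integrals:
\[
|f^\mu_t(w)-f_t(w)|\le C\e\int_\e^\infty\frac{\omega(r^2)}{r^{3/2}}\int_{r/15}^\infty\frac{dv}{v^{3/2}}\,dr
=C\e\int_\e^\infty\frac{\omega(r^2)}{r^2}\,dr=CW(\e).\qedhere
\]
\end{proof}

The next lemma controls the perturbed chain at all heights below $\e$, however small.

\begin{lemma}\label{l:below}
If $0<\I w\le2\e$, then $\Up^\mu_t(w)\le30V(\e)$.
\end{lemma}
\begin{proof}
By \eqref{e:pert} and \eqref{e:Om}, $|f^\mu_t-f_t|\le10V(\e)$ on the strip $\e\le\I w\le3\e$. For $\I w=2\e$, Cauchy's estimate gives $\Up_t^\mu(w)\le\Up_t(w)+20V(\e)\le30V(\e)$. This holds for every $t$.

Now let $\I w<2\e$ and $\tilde z_s=F^\mu_{s,t}(w)$. By \eqref{e:flow}, $\Up^\mu_t(w)\le\Up^\mu_s(\tilde z_s)$ for all $s\le t$. If $\I\tilde z_s=2\e$ for some $s$, we are done. Otherwise $\Up_0^\mu(\tilde z_0)=\I\tilde z_0<2\e\le2V(\e)$.
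\end{proof}

\begin{proposition}\label{p:point}
If $|w-\la_t|\le11\e$ and $\I w\ge\rho$, where $0<\rho\le\e$, then
\[
|f^\mu_t(w)-\g(t)|\le C\min\Big\{\Big(\frac\e\rho\Big)^2W(\e),\ \ W(\e)+V(\e)\log\frac{2\e}\rho\Big\}.
\]
\end{proposition}
\begin{proof}
Let $w_0=\la_t+2i\e$. Lemma \ref{l:disc} and Cauchy's estimate give $|f_t^\mu(w_0)-\g(t)|+\Up^\mu_t(w_0)\le CW(\e)$. Since $d_\HH(w,w_0)\le\log(\e/\rho)+C$, the first bound follows from \eqref{e:K2}.

For the second, let $w'=\R w+i\max(\I w,2\e)$. Then $d_\HH(w',w_0)\le C$, so $|f^\mu_t(w')-\g(t)|\le CW(\e)$. Integrating Lemma \ref{l:below} along the segment from $w$ to $w'$ gives $|f^\mu_t(w)-f^\mu_t(w')|\le30V(\e)\log(2\e/\rho)$.
\end{proof}

From now on $\mu$, $\e$ and $R$ are as in Theorem \ref{t:det}. To keep the simulated curve away from the real line, we look at it from one grid step earlier. This idea is from \cite[Lemma 3.3]{T}; we need a quantitative form.

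\begin{lemma}\label{l:slit}
For $k\ge1$ and $t\in[t_k,t_{k+1}]$ we have $\g^\mu(t)=\hat f^\mu_{t_{k-1}}(w(t))$, where
\[
|w(t)|\le10\e,\qquad\I w(t)\ge c\,\e R^{-6}.
\]
Moreover, for all $t,t'\in[0,1]$ with $|t-t'|\le h$,
\begin{equation}\label{e:speed}
|\g^\mu(t)-\g^\mu(t')|\le CR^{10}\sqrt{n|t-t'|}.
\end{equation}
\end{lemma}
\begin{proof}
The increments of $\mu$ between grid points are at most $3\e$, so $|\chi_k|\le3R$. In \eqref{e:G} we therefore have $\theta(1-\theta)=4/(16+\chi^2)\ge4/(25R^2)$. It follows that
\begin{equation}\label{e:ab}
\sin\pi\theta\ge\frac1{4R^2},\qquad\frac{4\sqrt s}{5R}\le a,b\le5R\sqrt s,\qquad2\sqrt s\le|G(0)|\le5R\sqrt s .
\end{equation}
For the lower bound on $|G(0)|=a^{1-\theta}b^\theta$, note that $ab=4s$ and that the larger of $a,b$ carries the larger exponent.

Let $\zeta=\zeta(t)$ be the tip at time $t-t_k$ of the slit driven by $\chi_k\sqrt s$, and let $G=G_{k-1}$. Then $w(t)=G(\zeta)$. We have $|\zeta|\le5\e$ and $|G(\zeta)|\le|\zeta|+\max(a,b)\le10\e$. Let $c_0$ be a small absolute constant. If $|\zeta|\ge c_0\sqrt h\,R^{-3}$, then
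\[
\I G(\zeta)\ge\I\zeta\ge\frac{|\zeta|}{4R^2}\ge c\sqrt h\,R^{-5}.
\]
Otherwise $|\zeta|/\min(a,b)\le2c_0R^{-2}$. Since $G(\zeta)/G(0)=(1+\zeta/a)^{1-\theta}(1-\zeta/b)^\theta$, we get $|G(\zeta)-G(0)|\le|G(0)|/(8R^2)$. As $\I G(0)\ge|G(0)|/(4R^2)$, this gives $\I G(\zeta)\ge\sqrt h/(4R^2)$. Because $\sqrt h=\e/R$, the first assertion is proved.

By \eqref{e:ab}, the point $\zeta(t)$ is at distance at least $\sqrt h/(5R^3)$ from $-a$ and from $b$. Logarithmic differentiation of \eqref{e:G} then gives $|G'(\zeta(t))|\le50R^4$. By the Schwarz lemma and \eqref{e:box}, $|(\hat f^\mu_{t_{k-1}})'(w(t))|\le C/\I w(t)\le CR^5\sqrt n$. Finally, $\zeta$ moves along a segment and $|\zeta(t)-\zeta(t')|\le5R\sqrt{|t-t'|}$. This proves \eqref{e:speed} within one grid interval with $k\ge1$. On $[0,h]$ it is immediate from \eqref{e:ab}, and the general case follows from the triangle inequality.
\end{proof}

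\noindent{\bf End of the proof of Theorem \ref{t:det}.}
If $t\le h$, then $|\g^\mu(t)-\g(t)|\le5\e+\e+\omega(h)\le7W(\e)$. Let $t\in[t_k,t_{k+1}]$ with $k\ge1$. By Lemma \ref{l:slit}, Proposition \ref{p:point} applies at time $t_{k-1}$ to the point $\mu(t_{k-1})+w(t)$, with $\rho=c\e R^{-6}$. It bounds $|\g^\mu(t)-\g(t_{k-1})|$ by the right sides of \eqref{e:a} and \eqref{e:b}. Since $|\g(t)-\g(t_{k-1})|\le2\omega(h)\le2W(\e)$, the theorem follows.\qed

\medskip
\noindent{\bf Proof of Corollary \ref{c:det}.}
In case (i), take $\e=R/\sqrt n$ with a large fixed $R$, and use \eqref{e:a} and $W(0+)=0$. In case (ii), $W(\e)=O(\e^{2a}\log(e/\e))$, and we may take $\e=n^{-1/2+\delta}$ in \eqref{e:a} for any small $\delta>0$ and all large $n$.\qed

\section{Applications}\label{s:app}
\subsection{Variants of the algorithm}\label{s:var}
The bounds \eqref{e:a} and \eqref{e:b} also hold for the two other interpolations considered in \cite[Section 4.1]{T}. Let $\max\{\sqrt h,\osc(\la;h)\}\le\e\le1$. In both cases $\|\mu-\la\|\le\e$, and the interval $[0,h]$ is handled by \eqref{e:box}.

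\medskip
\noindent{\bf Linear interpolation.} Here $\mu$ is Lipschitz with constant $L=\e/h$. Let $t\ge h$, and let $Y(\sigma)=\I F^\mu_{t-\sigma,t}(\mu_t+iv)$ for $v>0$. By \eqref{e:box}, the real part of this point is within $L\sigma$ of $\mu_{t-\sigma}$. So $\partial_\sigma Y^2\ge2$ as long as $Y\ge L\sigma$. By continuity, $Y^2\ge2\sigma$ for all $\sigma\le L^{-2}$. Put $s=t-L^{-2}\ge t-h$ and let $v\downarrow0$. We get $\g^\mu(t)=f^\mu_s(w)$ with $\I w\ge1/L=\e R^{-2}$ and $|w-\la_s|\le4\e$. Now apply Proposition \ref{p:point}.

\medskip
\noindent{\bf Vertical slits.} Here $\mu=\la(t_k)$ on $[t_k,t_{k+1})$, and the output is the polygon whose vertex at time $t_{k+1}$ is $f^\mu_{t_k}(\la(t_k)+2i\sqrt h)$. Proposition \ref{p:point} applies to the vertices with $\rho=\sqrt h$. Joining them by segments adds at most $C\omega(h)$ to the error.

\subsection{Speed of convergence to SLE$_\ka$}\label{s:speed}
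Let $\la=\sqrt\ka B$. Constants may now depend on $\ka$ and on the auxiliary parameters, and in almost sure bounds also on the sample. We use the following known estimates, which hold almost surely for $0<y\le1$.
\begin{itemize}
\item If $\ka\ne8$, then $\omega(y^2)\le Cy^{2\alpha}(\log(e/y))^p$ for some $p=p(\ka)$ \cite[Theorem 1.3]{Y}.
\item If $\ka=8$ and $\delta>0$, then $\omega(y^2)\le C(\log(e/y))^{-1/4+\delta}$ \cite[Theorem 1.3]{KMS} and $\Omega(y)\le C(\log(e/y))^{-1/4+\delta}$ \cite[Theorem 1.8]{Y}.
\end{itemize}

\noindent{\bf Proof of the upper bound in Theorem \ref{t:sle}.}
By L\'evy's modulus of continuity, almost surely Theorem \ref{t:det} applies for all large $n$, with $\mu=\la^n$ and $R=C\sqrt{\log n}$.

If $\ka\neq8$, then $W(\e)\le C\e^{2\alpha}(\log(e/\e))^{p+1}$ because $2\alpha\le1$. So \eqref{e:a} gives
\[
\|\g^n-\g\|\le Cn^{-\alpha}(\log n)^{p+8}.
\]
If $\ka=8$, split the integrals defining $W$ and $V$ at $u=\e^{-1/2}$. This gives $W(\e)+V(\e)\le C(\log(e/\e))^{-1/4+\delta}$, and \eqref{e:b} yields
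\[
\|\g^n-\g\|\le C(\log n)^{-1/4+\delta}\log\log n .
\]
Since $\delta>0$ is arbitrary, $\|\g^n-\g\|\le r_n^{1+o(1)}$ in both cases.\qed

\medskip
By Section \ref{s:var}, the same bounds hold for linear interpolation and for vertical slits. In particular, the Wong--Zakai approximation converges almost surely to SLE$_8$.

\subsection{The random walk algorithm}
Let $(S_k)$ be a simple random walk, and let $\mu_n$ be the square-root interpolation with $\mu_n(t_k)=\sqrt{\ka/n}\,S_k$. The curve $\g^{\mu_n}$ is obtained by composing two fixed slit maps in random order \cite[Section 2]{K}.

\begin{corollary}
For every $\ka>0$, the curves $\g^{\mu_n}$ converge in law to SLE$_\ka$ in the sup-norm. Moreover, there are couplings such that $\pr(\|\g^{\mu_n}-\g\|\le r_n^{1-\delta})\to1$ for every $\delta>0$.
\end{corollary}
\begin{proof}
As in \cite{T}, we use the coupling of \cite{KMT}. It gives $\max_k|\mu_n(t_k)-\la(t_k)|\le C\log n/\sqrt n$ with probability tending to $1$. So Theorem \ref{t:det} applies with $R=C\log n$, again with probability tending to $1$. The computation of Section \ref{s:speed} then changes only in the power of $\log n$ for $\ka\ne8$, and in the constant for $\ka=8$.
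\end{proof}

\section{Sharpness}\label{s:sharp}
Until Section \ref{s:fail}, $\la=\sqrt\ka B$ and $(\cF_t)$ is its filtration.

\subsection{Times at which the derivative is large}
We use the tip multifractal spectrum \cite{JL12}. Let $\beta_\pm=-1+\ka/(12+\ka\mp4\sqrt{8+\ka})$ and $\beta_-<\beta<\beta_+$. Then almost surely the set
\[
\Theta_\beta=\Big\{t\in(0,\tfrac14]:\ \lim_{y\to0}\frac{\log D(t,y)}{\log y}=1-\beta\Big\}
\]
has Hausdorff dimension
\[
\Delta(\beta)=1-\frac{\ka}{16(1+\beta)}\Big(\frac{\ka+4}\ka(1+\beta)-1\Big)^2>0 .
\]
The time interval used in \cite{JL12} is different, which is immaterial by scaling.

\begin{proposition}\label{p:rough}
Let $\delta>0$. The following hold almost surely.
\begin{itemize}
\item[(i)] If $\ka\ne8$, there is $t_*\le1/2$ such that $D(t_*,y)\ge y^{2\alpha+\delta}$ for all small $y$.
\item[(ii)] If $\ka=8$, then for all small $v$,
\[
\Psi(v):=\sup\{D(t,y):\ t\le\tfrac12,\ y\le v\}\ge(\log(1/v))^{-1/4-\delta}.
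\]
\end{itemize}
\end{proposition}

By Lemma \ref{l:tip}, part (ii) bounds the modulus of continuity of SLE$_8$ from below at \emph{every} small scale. The lower bound stated in \cite[Theorem 1.3]{KMS} concerns a sequence of scales, which is not enough for us. The proof of (ii) repeats one local experiment many times.

\begin{lemma}\label{l:trial}
Let $\ka=8$ and $z_0=\sinh1+i$. There are constants $T,c>0$ such that for every $U\ge1$ the following event has probability at least $cU^{-1/2}$: there are $s\le T$ and $v\le e^{-2U}$ with $\hat f_s(iv)=z_0$ and $D(s,v)\ge e^{-4T}$.
\end{lemma}
\begin{proof}
Write $g_s(z_0)-\la_s=X+iY$. Define $J$ by $\sinh J=X/Y$, and change time by $du=ds/(X^2+Y^2)$; compare \cite{L09}. We have
\[
d(\sinh J)=4\sinh J\,du-\sqrt8\,\cosh J\,d\tilde B_u
\]
for a Brownian motion $\tilde B$. By It\^o's formula the drift of $J$ vanishes, so $J_u=1-\sqrt8\,\tilde B_u$. By \eqref{e:flow}, at time $u$ we have $Y=e^{-2u}$, $\Up_s(g_s(z_0))=e^{-4I_1(u)}$ and $s=I_2(u)$, where
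\[
I_1(u)=\int_0^u\frac{dr}{\cosh^2J_r},\qquad I_2(u)=\int_0^ue^{-4r}\cosh^2J_r\,dr .
\]
Let $\sigma_x$ be the hitting time of $x$ by $J$. It suffices to show that $\sigma_0\ge U$ and $I_1(\sigma_0),I_2(\sigma_0)\le T$ with probability at least $cU^{-1/2}$.

Let $b=A\sqrt U$ with a large constant $A$. The event $\sigma_b<\sigma_0$ has probability $1/b$. Conditionally on it, $J$ is a three-dimensional Bessel process, run at speed $8$, up to time $\sigma_b$. For the unstopped Bessel process, $I_1(\infty)$ and $I_2(\infty)$ are almost surely finite. So we can choose $A$ and $T$, independently of $U$, such that $\sigma_b\ge U$ and $I_1(\sigma_b),I_2(\sigma_b)\le T/2$ with conditional probability at least $1/2$.

After $\sigma_b$, the process $J$ is a Brownian motion from $b$. By the formula for the Green function of the half line, the increase of $I_1$ between $\sigma_b$ and $\sigma_0$ has mean at most $\frac14\int_0^\infty x\cosh^{-2}x\,dx$. If $\sigma_b\ge U$, the increase of $I_2$ is at most
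\[
e^{-4U+2b}\int_0^\infty\exp\big(-4r+2|J_{\sigma_b+r}-b|\big)\,dr .
\]
The prefactor is at most $e^{A^2/4}$. The integral is almost surely finite, and its law does not depend on $U$. After enlarging $T$, both increases are at most $T/2$ with conditional probability at least $1/2$. The total probability is at least $1/(4b)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:rough}]
(i) If $\ka\le1$, then $\alpha=1/2$ and we take $t_*=0$. If $\ka>1$, then $2\alpha=1-\beta_+$ and we take $t_*\in\Theta_\beta$ with $\beta$ close to $\beta_+$.

(ii) For $\ka=8$ we have $\beta_+=1$ and
\[
\Delta=\Delta(\beta)=\frac{(1-\beta)(7+9\beta)}{8(1+\beta)},\qquad\text{so that}\qquad\frac{1-\beta}{4\Delta}\to\frac14\quad\text{as }\beta\uparrow1 .
\]
Fix $\beta\in(0,1)$ and a small $\eta>0$. For $y=2^{-j}$ let $s_k=kTy^2$. Call $k$ \emph{good} if $s_k\le1/4$ and $D(s_k,y)\ge y^{1-\beta+2\eta}$. This event belongs to $\cF_{s_k}$.

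The set $\Theta_\beta$ is covered by the countably many sets
\[
E_m=\{t\le1/4:\ D(t,y)\ge y^{1-\beta+\eta}\text{ for all }y\le1/m\}.
\]
So almost surely some $E_m$ has Hausdorff dimension, and hence lower box dimension, at least $\Delta-\eta$. For all large $j$ it meets at least $N=\lceil y^{-2\Delta+4\eta}\rceil$ of the intervals $[s_k,s_{k+1}]$. By L\'evy's modulus and Lemma \ref{l:time} with $A=\log(1/y)$, all these $k$ are good when $j$ is large.

Put $U=y^{-4\Delta+10\eta}$. Let $\mathcal A_k$ be the event of Lemma \ref{l:trial} for the driving function $s\mapsto(\la(s_k+y^2s)-\la(s_k))/y$. It belongs to $\cF_{s_{k+1}}$ and is independent of $\cF_{s_k}$. Hence the probability that there are $N$ good indices and that $\mathcal A_k$ fails for each of the first $N$ of them is at most
\[
(1-cU^{-1/2})^N\le\exp(-cy^{-\eta}).
\]
By the Borel--Cantelli lemma, almost surely for every large $j$ the event $\mathcal A_k$ occurs for some good $k$. Let $s$ and $v$ be as in that event. The chain rule and \eqref{e:K2} give
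\[
D(s_k+y^2s,\,yv)\ge e^{-4T}\,y|\hat f_{s_k}'(yz_0)|\ge c\,D(s_k,y).
\]
Therefore
\[
\Psi(e^{-2U})\ge cU^{-(1-\beta+2\eta)/(4\Delta-10\eta)} .
\]
Consecutive values of $U$ have a fixed ratio and $\Psi$ is monotone, so this bound holds for all large real $U$, with a smaller $c$. Choosing $\beta$ close to $1$ and then $\eta$ small proves (ii).
\end{proof}

\subsection{Lower bounds for the error}
As in the classical lower bounds for stochastic differential equations \cite{CC}, the obstruction is the Brownian bridge between two samples. Let $\cG_n$ be the $\sigma$-algebra generated by the samples, and put
\[
q(\eta)=\sup_{f,p}\ \pr\big(|f(\g(1))-p|\le\eta|f'(i)|\big),
\]
where $f$ ranges over conformal maps on $\HH$ and $p$ over $\mathbb C$. The point $\g(1)$ lies in $\HH$ almost surely and has a density \cite[Theorem 2.1]{BMY}. On a compact set $S\subset\HH$ we have $|f(z)-f(z')|\ge c_S|f'(i)||z-z'|$, by compactness of the family of normalized conformal maps. So the points $z\in S$ with $|f(z)-p|\le\eta|f'(i)|$ form a set of diameter at most $2\eta/c_S$. It follows that $q(\eta)\to0$ as $\eta\to0$.

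\begin{lemma}\label{l:bridge}
Let $\tau<1$ be a stopping time, and let $\tau+\ell$ be the first grid point strictly after $\tau$. Let $y>0$ be $\cF_\tau$-measurable with $2y^2\le\ell$. Then $\xi=(\la_{\tau+\ell}-\la_\tau)/\sqrt{\ka\ell}$ is a standard normal variable, and
\[
\pr\Big(|\g(\tau+y^2)-\Gamma_n(\tau+y^2)|\le\eta D(\tau,y)\ \Big|\ \cF_\tau\vee\cG_n\Big)\le\sqrt2\,e^{\xi^2/2}q(\eta).
\]
\end{lemma}
\begin{proof}
The first claim is the strong Markov property. Given $\cF_\tau\vee\cG_n$, the driving function on $[\tau,\tau+\ell]$ is a Brownian bridge. Let $p_t$ be the transition density of $\sqrt\ka B$. The restriction of the bridge to $[\tau,\tau+y^2]$ has density
\[
\frac{p_{\ell-y^2}(\la_{\tau+\ell}-\la_{\tau+y^2})}{p_\ell(\la_{\tau+\ell}-\la_\tau)}\le\sqrt2\,e^{\xi^2/2}
\]
with respect to the unconditioned law. Under the unconditioned law, $\g(\tau+y^2)=\hat f_\tau(y\tilde\g(1))$, where $\tilde\g$ is an independent SLE$_\ka$. Apply the definition of $q$ with $f(w)=\hat f_\tau(yw)$ and $p=\Gamma_n(\tau+y^2)$, both of which are fixed by the conditioning.
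\end{proof}

\noindent{\bf Proof of Theorem \ref{t:opt} for $\ka\neq8$.}
Fix $\eta$ with $\sqrt{2e}\,q(\eta)\le1/2$, and let $y=\sqrt{h/2}$. Let $\mathcal B_k$ be the event in Lemma \ref{l:bridge} for $\tau=t_k$, and let $\xi_k$ be the corresponding normal variable. Then $\mathcal B_k\in\cF_{t_{k+1}}\vee\cG_n$, and $\pr(\mathcal B_k\mid\cF_{t_k}\vee\cG_n)\le1/2$ when $|\xi_k|\le1$. The $\xi_k$ are independent and $\cG_n$-measurable, and $\pr(|\xi_k|\le1)>2/3$. Conditioning successively, we see that $m$ given consecutive events $\mathcal B_k$ all occur with probability at most $(2/3)^m$.

Take $m=\lceil\log^2n\rceil$. By the Borel--Cantelli lemma, almost surely for all large $n$ every block of $m$ consecutive indices contains a $k$ for which $\mathcal B_k$ fails. Take the block beginning at $\lceil nt_*\rceil$, with $t_*$ from Proposition \ref{p:rough}(i). By L\'evy's modulus, Lemma \ref{l:time} applies to $t_*$ and $t_k$ with $A=\log^2n$. Hence
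\[
\|\Gamma_n-\g\|\ge\eta D(t_k,y)\ge c(\log n)^{-8}y^{2\alpha+\delta}.
\]
Since $\delta>0$ is arbitrary, this proves the theorem for $\ka\neq8$.\qed

\medskip
\noindent{\bf Proof of Theorem \ref{t:opt} for $\ka=8$.}
Let $a_n=(\log n)^{-1/4-\delta}$. Let $\tau_0$ be the first time $t\le1/2$ at which $D(t,y)\ge a_n$ for some $y=2^{-j}\le1/n$, and let $y$ be the largest such value. By Lemma \ref{l:tip} only finitely many $j$ can occur, so the first time is attained. If there is no such time, put $\tau_0=1/2$ and let $y$ be the largest $2^{-j}\le1/n$. By Proposition \ref{p:rough}(ii) and \eqref{e:K2}, $\pr(D(\tau_0,y)\ge a_n)\to1$.

If the first grid point after $\tau_0$ is at distance less than $2y^2$, let $\tau$ be that grid point. Otherwise let $\tau=\tau_0$. Since $2y^2\le h$, the pair $(\tau,y)$ satisfies the assumptions of Lemma \ref{l:bridge}. Given $\cF_{\tau_0}$, the variable $(\la_\tau-\la_{\tau_0})/y$ is centered Gaussian with variance at most $16$. So Lemma \ref{l:time} shows that $D(\tau,y)\ge(\log n)^{-\delta}a_n$ with probability tending to $1$.

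Now apply Lemma \ref{l:bridge} with $\eta=(\log n)^{-\delta}$. For every $M$, the event there has probability at most $\pr(|\xi|>M)+\sqrt2e^{M^2/2}q(\eta)$, so its probability tends to $0$. Thus $\|\Gamma_n-\g\|\ge(\log n)^{-1/4-3\delta}$ with probability tending to $1$, for every $\delta>0$.\qed

\medskip
\noindent{\bf Proof of the lower bound in Theorem \ref{t:sle}.}
For $\ka\ne8$, apply Theorem \ref{t:opt} with $\Gamma_n=\g^n$. For $\ka=8$ we compare oscillations over time intervals of length $n^{-2}$. By Lemma \ref{l:tip}, $\omega(n^{-2})\ge c\Psi(1/n)$. By \eqref{e:speed} with $R=C\sqrt{\log n}$, the curve $\g^n$ oscillates by at most $C(\log n)^5n^{-1/2}$ on such an interval. So almost surely, for all large $n$,
\[
2\|\g^n-\g\|\ge c(\log n)^{-1/4-\delta}-C(\log n)^5n^{-1/2}.
\]
This completes the proof of Theorem \ref{t:sle}.\qed

\subsection{A driving function for which the algorithm fails}\label{s:fail}
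Uniformly close driving functions can have very different curves; see \cite[p.~116]{L}. We show that such a bad perturbation can be hidden in the samples. In particular, the factor $R^{12}$ cannot be dropped from \eqref{e:a}.

\begin{proposition}\label{p:fail}
There is a continuous function $\la$ on $[0,1]$ that generates a curve $\g$ and satisfies $\limsup_n\|\g^n-\g\|>0$.
\end{proposition}
\begin{proof}
We use two standard facts. First, a piecewise linear $\la$ generates a simple curve, and $m(r)=\sup_t\diam\hat f_t(\HH\cap\{|w|<r\})$ tends to $0$ as $r\to0$; see \cite[Section 2]{TY}. Second, by Gronwall's inequality, solutions of the Loewner equation that stay in $\HH$ depend continuously on the driving function under bounded almost everywhere convergence, and so do their $z$-derivatives.

In the first two steps $\la$ is piecewise linear with $\la_0=0$ and Lipschitz constant $L$, and $\e\le1/4$ satisfies $2L\e\le1$.

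\emph{Step 1: bad samples.} We define a driving function $\nu$ by steering the trajectory $x_s+iY_s$ of the point $i\e$. Up to time $1/2$ let $\nu_s=x_s-X_s$ with $X_s=\pm\e$. Then $\dot x$ has the sign of $X$, and $1/\e\le|\dot x|\le2/\e$. Start with $X=\e$, and change the sign each time $|x-\la|$ reaches $\e$. There are finitely many changes, $|x-\la|\le\e$ throughout, and $Y$ stays positive. From time $1/2$ let $\nu=x$, until the time $t'\le1/2+\e^2/4$ at which $Y$ has dropped by a factor $4$. Afterwards let $\nu=\la$. Then $\|\nu-\la\|\le2\e$. By \eqref{e:flow}, the conformal radius at $i\e$ drops by a factor $16$ during $[1/2,t']$.

Put $p_k=\nu(t_k)$ for $0<k<n$, and let $p_0=0$, $p_n=\la_1$. As $n\to\infty$, the square-root interpolation of these values tends to $\nu$ boundedly almost everywhere. Fix a large $n$ for which its conformal radius at $i\e$ drops by a factor greater than $4$ during $[1/2,t']$. This remains true if the $p_k$ are changed by less than some tolerance $\vartheta>0$. By \eqref{e:K1}, the distance from $i\e$ to the boundary strictly decreases between the times $1/2$ and $t'$. So for all such samples, the simulated curve comes within $2\e$ of the origin at some time $t\ge1/2$.

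\emph{Step 2: hiding the samples.} Fix $\delta<\min(h/2,\e^2)$. For $k=n-1,\dots,1$, in this order, add to the driving function the tent
\[
(p_k-\la(t_k))\,(1-|t-t_k|/\sigma_k)_+,\qquad 0<\sigma_k<\delta/2 .
\]
Adding the $k$-th tent does not change the curve before time $t_k-\delta$. During $[t_k-\delta,t_k+\delta]$, by \eqref{e:box}, the old and the new curve both lie in the closure of $\hat f_{t_k-\delta}(\HH\cap\{|w|<5\e\})$. Here $\hat f$ belongs to the original $\la$, because the earlier tents have not yet been added. After time $t_k+\delta$, the new curve is the image, under the new map $f_{t_k+\delta/2}$, of a compact path in $\HH$ that does not depend on this tent. So we can choose $\sigma_k$ so small that this part of the curve moves by at most $\e/n$.

We obtain a piecewise linear $\la'$ with $\la'(t_k)=p_k$ for all $k$ and $\|\la'-\la\|\le2\e$. Its curve $\g'$ satisfies $\|\g'-\g\|\le m(5\e)+\e$.

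\emph{Step 3: iteration.} Start from $\la^{(0)}=0$, whose curve is $2i\sqrt t$. Construct $\la^{(j+1)}$ from $\la^{(j)}$ by Steps 1 and 2, with parameters $\e_j$, $n_j>n_{j-1}$ and $\vartheta_j$. Choose $\e_j\le2^{-j-2}$ so small that the curve moves by at most $2^{-j-2}$ and that $2\e_j<2^{l-j}\vartheta_l$ for all $l<j$. The driving functions and the curves converge uniformly, to $\la$ and $\g$ say. The curves then have a common modulus of continuity, so Lemma \ref{l:tip} passes to the limit and shows that $\la$ generates $\g$.

We have $|\g(t)|\ge\sqrt2-1/2$ for $t\ge1/2$. On the other hand, the samples of $\la$ on the grid of step $1/n_j$ are within the tolerance $\vartheta_j$ of those from stage $j$. So $|\g^{n_j}(t)|\le2\e_j\le1/2$ for some $t\ge1/2$. Hence $\|\g^{n_j}-\g\|\ge\sqrt2-1$ for every $j$.
\end{proof}

\end{document}
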